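\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{mechanism}{Mechanism}

\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\Reg}{\mathsf{Reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}

\title{Full Surplus from Strategic Arms\\ without Giving Up Low Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Mao, Schneider and Weinberg introduced a bandit problem in which the pulled arm decides how much of its private reward reaches the principal. They showed that every low-regret algorithm admits an approximate equilibrium with revenue $o(T)$ on some instance, and asked whether one algorithm can do well against both adversarial and strategic arms.

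We show that one can, in \emph{every} equilibrium, and with the \emph{largest} mean $\mu$ as the benchmark. We work in their tacit model with unrestricted payments, with a fixed number of arms whose means are bounded away from $0$.
\begin{itemize}
\item There is an algorithm with adversarial regret $O(\sqrt{T\log T})$ that earns $\mu T-O(\sqrt{T\log T})$ in every Nash equilibrium, whenever $\mu$ is bounded away from $1$. Equilibria always exist. Up to the logarithm, this is the best possible guarantee even against honest arms.
\item For every tolerance $\eps=o(T)$, there is an algorithm with regret $o(T)$ that earns $\mu T-o(T)$ in every $\eps$-Nash equilibrium. The per-round losses are polynomial in $\eps/T$ and $1/T$, which is optimal up to the exponent.
\end{itemize}
The principal pays each arm to design a rarely used sting operation against a rival. This makes the cost of being willing to collude linear in a certain probability, while the benefit is only quadratic in it.
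\end{abstract}

\section{Introduction}

A learning algorithm that hands out business also sets the rules of a game among those who compete for it. A buyer choosing among contractors would like to move toward whichever one delivers the most, whatever their reasons for delivering it. She would also like competition to keep them from pocketing the gains. It is not clear that she can have both, since the responsiveness that makes her a good learner lets the contractors steer her.

Braverman, Mao, Schneider and Weinberg \cite{BMSW} captured this tension in the strategic multi-armed bandit problem. In each of $T$ rounds a principal pulls one of $K$ arms. The arm draws a private reward, pays the principal an amount of its choice, and keeps the difference. Write $\mu$ and $\mu'$ for the largest and second-largest mean rewards. They proved that if the principal has adversarial regret $\delta$ with high probability, then on many instances the arms have an $O(\sqrt{KT\delta})$-Nash equilibrium that leaves her almost nothing. This holds even in the \emph{tacit} model, where arms see who is pulled but not what is paid. They also gave an auction-like mechanism that earns $\mu'T-o(T)$, but it has linear adversarial regret.

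These results suggest that low regret and strategic revenue are incompatible. The first open problem of \cite{BMSW} asks whether they really are: does some low-regret mechanism have even one approximate equilibrium with substantial revenue? In this paper we construct low-regret mechanisms in which all equilibria have nearly the largest revenue possible.

\subsection{Our results}

Throughout this subsection, $K\ge 2$ and $\lambda>0$ are constants and all means are at least $\lambda$. As in the positive results of \cite{BMSW}, observation is tacit, an arm may pay any amount in $[0,1]$, and the principal may leave a round unused. The arms know the reward distributions. The principal knows only $\lambda$.

\subsubsection{Strategic arms cost no more than honest arms}

\begin{theorem}[informal restatement of Corollary \ref{cor:main}(a)]\label{thm:intro1}
There is an algorithm with adversarial regret $O(\sqrt{T\log T})$ such that, whenever $\mu\le 1-\lambda$, the arms have an exact Nash equilibrium and every Nash equilibrium gives expected revenue at least $\mu T-O(\sqrt{T\log T})$.
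\end{theorem}

The order $\sqrt T$ is unavoidable even with honest stochastic arms \cite{ACFS}. The theorem also shows that a low-regret principal can be efficient in every equilibrium, another goal raised in \cite{BMSW}. It does not contradict the ceiling of $\mu'T$ proved there, which concerns mechanisms with dominant strategies. We pass that ceiling by using what the arms know about one another.

The collusion results of \cite{BMSW} hold even when each arm has a fixed reward and cannot pay more than it. For those instances, a variant of our mechanism has regret $O(\sqrt{T\log T})$ and earns $\mu'T-O(\sqrt{T\log T})$ in every Nash equilibrium (Corollary \ref{cor:main}(c)).

\subsubsection{Approximate equilibria}

The impossibility theorem of \cite{BMSW} fixes the algorithm first and then chooses a tolerance $\eps=o(T)$. If the tolerance is fixed first, the conclusion is reversed.

\begin{theorem}[informal restatement of Corollary \ref{cor:main}(b)]\label{thm:intro2}
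There is a constant $C=O(K+1/\lambda)$ such that for every $\eps\ge0$, some algorithm with adversarial regret
\[
\delta=O\bigl(T(\eps/T)^{1/C}+T^{3/4}\log^{1/4}T\bigr)
\]
earns at least $\mu T-\delta$ in every $\eps$-Nash equilibrium. In particular, $\delta=o(T)$ whenever $\eps=o(T)$.
\end{theorem}

Conversely, every algorithm with regret $\delta$ admits collusion once $\eps/T$ is of order $(\delta/T)^{1/3}$ (Lemma \ref{lem:neg}). A polynomial relation between regret and tolerance is therefore the correct one.

\subsubsection{Why the cartel unravels}

The principal can afford to give away $o(T)$ free pulls at the end of the game, and to withhold them as a fine. This is far too little to outbid a cartel. It is enough to deter one short stage of collusion if nobody will return the favor later. The fine should therefore be aimed at the last stage in which collusion still occurs. The principal does not know that stage, but in equilibrium the arms do, and she pays each arm to forecast it for a rival.

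This idea alone seems to say little about approximate equilibria. A cartel could dissolve with constant probability in each of its last few stages. Its final stage would then be reached with exponentially small probability, and a fine placed there would deter nobody. The fine also misses threats that are never carried out.

We therefore measure an arm by its \emph{exposure}: the largest probability with which any adaptively chosen sequence of pulls can make it depart from a prescribed payment schedule. Occasionally, and without warning, the principal hands control of the pulls to a script written by a rival, who is rewarded for provoking such a departure. Exposure $s$ then costs an arm an amount proportional to $s$. But two arms with exposure $s$ depart from the schedule in the same run with probability at most $s^2$. The linear term wins when $s$ is below a polynomially small threshold, and the forecasts locate the stage at which exposure crosses that threshold.

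\subsection{Related work}

The closest work is \cite{BMSW}. Ben Yahmed, Calauz\`enes and Perchet extend its collusion theorem to arms that communicate over a network \cite{BCPa}. In \cite{BCPb} they obtain revenue $\mu'T-O(\sqrt{KT\log T})$ with restricted payments and random rewards, using successive elimination and monetary bonuses. That mechanism has no adversarial regret guarantee.

Positive results for learning algorithms are known in neighboring models that limit collusion by assumption. Feng, Parkes and Xu \cite{FPX} consider arms that maximize their number of pulls under a manipulation budget. Esmaeili, Shin and Slivkins \cite{ESS} assume that arms cannot see the selections made by the principal. Collina, Gupta and Roth \cite{CGR} study repeated contracting in equilibria where agents do not react to one another. We allow all strategies, including threats and coded signals. We know of no earlier low-regret algorithm that guarantees even $\mu'T-o(T)$ in all equilibria of the model of \cite{BMSW}.

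Several of our tools come from economics. Moore and Repullo \cite{MR}, among others, implement outcomes by exploiting what agents know about each other. Abreu and Matsushima \cite{AM} unravel bad equilibria by cutting an outcome into many pieces and aiming one small fine at an extreme deviation; Glazer and Perry \cite{GP} give a sequential version. Chandrasekher \cite{Ch} uses reports and unraveling to exclude collusion from all subgame perfect equilibria of a repeated moral hazard problem, where the principal has no regret constraint. Rahman \cite{Ra} disciplines a monitor with secret tests. The fragility of unraveling under small perturbations goes back to Radner \cite{Rad} and to Kreps, Milgrom, Roberts and Wilson \cite{KMRW}. Our main new idea is to elicit and penalize exposure, which gives unraveling a polynomial tolerance. The product inequality behind it is the familiar fact that soundness errors of interactive proofs multiply under parallel repetition \cite{Go}. We elicit means with a quadratic scoring rule \cite{Br}, paying in free pulls as \cite{BMSW} do.

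Our base learner is a variant of EXP3.P \cite{ACFS}. It uses fixed-share mixing \cite{HW} and takes each arm's last observed reward as a baseline, as in Wei and Luo \cite{WL}.

\subsection{Open Problems and Future Directions}

Our scripts are exponentially long and are sent in the digits of a single payment. For exact equilibria we remove them and obtain a polynomial-time mechanism (Theorem \ref{thm:eff}). Can Theorem \ref{thm:intro2} be achieved with short messages? Can its exponent be made independent of $K$ and $\lambda$?

The proof needs payments to be hidden from other arms, the distributions to be known to the arms, and the arms to randomize independently. We do not know what is possible with public payments, private means, or approximate correlated equilibria. With restricted payments we handle only fixed rewards, and random rewards remain open.

\section{Preliminaries}

\subsection{Classic Multi-Armed Bandits}

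In round $t$, an adversary who has seen the past chooses rewards $w_{1,t},\dots,w_{K,t}\in[0,1]$. The principal pulls an arm $I_t$, and receives and observes $w_{I_t,t}$. She may instead skip the round and receive $0$. Define
\[
\Rev=\sum_t w_{I_t,t},\qquad \Reg_k=\sum_t (w_{k,t}-w_{I_t,t}),\qquad \Reg=\max_k\Reg_k .
\]

\begin{definition}[Low regret]
A mechanism is \emph{$\delta$-low regret} if $\E[\Reg]\le\delta$ against every adversary. It is \emph{$(\rho,\delta)$-low regret} if $\Pr[\Reg>\delta]\le\rho$ against every adversary.
\end{definition}

\subsection{Strategic Multi-Armed Bandits}

Arm $i$ has a distribution $D_i$ on $[0,1]$ with mean $\mu_i$. When pulled in round $t$, it privately draws an independent reward $v_{i,t}\sim D_i$ and pays $w_{i,t}$ to the principal. Its utility is
\[
u_i=\E\Bigl[\sum_t (v_{i,t}-w_{i,t})\1_{I_t=i}\Bigr].
\]
Payments lie in $[0,1]$ in the \emph{unrestricted} model and in $[0,v_{i,t}]$ in the \emph{restricted} model. Every arm sees the sequence of pulls and skips, but no payments other than its own. The arms know the mechanism and the distributions, and they randomize independently.

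\begin{definition}[$\eps$-Nash equilibrium]
A strategy profile is an \emph{$\eps$-Nash equilibrium} if no arm can raise its utility by more than $\eps$ by changing its own strategy. The equilibrium is \emph{exact} if $\eps=0$.
\end{definition}

Once an arm's coins and reward draws are fixed, its payment is a function of the sequence of pulls so far. We call this function its \emph{plan}. A strategy profile gives $K$ independent random plans. An arm's \emph{offer} in a round is what it would pay if pulled. Given the plans, the offers form an adaptive adversary, so regret bounds apply to them. We call $\sum_t(\mu_i-w_{i,t})\1_{I_t=i}$ the \emph{earnings} of arm $i$. Since $v_{i,t}$ is independent of $I_t$, utility equals expected earnings.

\section{Negative Results}

We first record why the tolerance must be tied to the regret and why the means need a lower bound. The next lemma is a simple variant of the trigger strategies of \cite{BMSW}, stated for mechanisms that may skip rounds and have low regret only in expectation.

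\begin{lemma}\label{lem:neg}
Let $M$ be $\delta$-low regret, where $1\le\delta\le T$. For any distributions, the unrestricted model has an $O(\delta^{1/3}T^{2/3})$-Nash equilibrium with expected revenue $O(\delta^{1/3}T^{2/3})$.
\end{lemma}

\begin{proof}
Let $x=(\delta/T)^{1/3}$ and $D=\lceil xT\rceil$, and suppose $\mu_1=\mu$. Arm $1$ offers $x$ until it has gone unpulled in a total of $D$ rounds, and offers $1$ after this trigger. The other arms offer $0$.

Each round without a pull of arm $1$ adds at least $x$ to $\Reg_1$. Hence the expected number of such rounds is at most $\delta/x=x^2T$, and the trigger has probability at most $x$. The expected revenue is at most $2xT$. Arm $1$ has utility at least $\mu T-3xT$, and no deviation gives it more than $\mu T$.

Suppose arm $j\ne1$ deviates. Before the trigger it earns at most $D$, and those rounds contribute at least $-D$ to $\Reg_1$. Each later round adds at least as much to $\Reg_1$ as to the earnings of $j$. So $u_j\le 2D+\delta=O(xT)$, while compliance gives $u_j\ge0$.
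\end{proof}

\begin{remark}
Let $K=2$ and $\mu_2=0$, and let the principal be $\delta$-low regret with $0<\delta\le T$. Never paying is optimal for arm $2$. Against it, arm $1$ obtains at least $\mu T-2\sqrt{\delta T}$ by always paying $\sqrt{\delta/T}$. An $\eps$-best response by arm $1$ therefore gives an $\eps$-Nash equilibrium with revenue at most $2\sqrt{\delta T}+\eps$, for any $\eps>0$.
\end{remark}

\section{Positive Results}

Fix $K\ge2$ and $\lambda\in(0,1]$, and set $R=\sqrt{KT\ln T}$ and $c=\lceil K+1/\lambda\rceil$.

\begin{theorem}\label{thm:main}
Let $L\ge R$ be a positive integer with $\delta:=200KL/\lambda\le T$. Let $T^{-2}\le\rho\le L/T$ and $\eps_0=\rho^{24c+84}\,T$. There are mechanisms $M_1$ and $M_2$, depending only on $K,T,\lambda,L,\rho$, that are both $\delta$-low regret and $(\rho,\delta)$-low regret and have the following properties whenever all means are at least $\lambda$.
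\begin{enumerate}
\item[(a)] Suppose payments are unrestricted and
\begin{equation}\label{eq:room}
(1-\mu+L/T)\,L\ge R .
\end{equation}
Then every $\eps_0$-Nash equilibrium under $M_1$ has $\E[\Rev]\ge\mu T-\delta$.
\item[(b)] Suppose payments are unrestricted, or payments are restricted and each $D_i$ is a point mass. Then every $\eps_0$-Nash equilibrium under $M_2$ has $\E[\Rev]\ge\mu'T-\delta$.
\end{enumerate}
In each case an exact Nash equilibrium exists.
\end{theorem}

\begin{corollary}\label{cor:main}
Fix $K$ and $\lambda$, let $C=24c+84$, and suppose all means are at least $\lambda$.
\begin{enumerate}
\item[(a)] With $\delta=O(\sqrt{T\log T})$ and $\rho=T^{-2}$, mechanism $M_1$ earns at least $\mu T-\delta$ in every $T^{1-2C}$-Nash equilibrium, provided $\mu\le1-\lambda$.
\item[(b)] For any $\eps=o(T)$, with $\delta=O(T(\eps/T)^{1/C}+T^{3/4}\log^{1/4}T)$, mechanism $M_1$ earns at least $\mu T-\delta$ in every $\eps$-Nash equilibrium.
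\item[(c)] With $\delta=O(\sqrt{T\log T})$ and $\rho=T^{-2}$, mechanism $M_2$ earns at least $\mu'T-\delta$ in every $T^{1-2C}$-Nash equilibrium.
\end{enumerate}
The payment models are those of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
For (a) take $L=\lceil R/\lambda\rceil$, and for (c) take $L=\lceil R\rceil$. For (b) take $L=\lceil\max\{\sqrt{RT},\,T(\eps/T)^{1/C}\}\rceil$ and $\rho=L/T$; then \eqref{eq:room} holds for every $\mu\le1$. In all cases $\delta\le T$ for large $T$.
\end{proof}

An arm can secure utility $0$ by never paying. So in any $\eps$-Nash equilibrium with revenue at least $\mu T-\delta$, the welfare $\E[\Rev]+\sum_i u_i$ is at least $\mu T-\delta-K\eps$.

We now prove Theorem \ref{thm:main}. Most of the game is a \emph{main phase} of
\[
n=\lfloor T/L-120K/\lambda\rfloor
\]
\emph{stages}, each of $L$ rounds. We will freely use the following consequences of the hypotheses:
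\begin{equation}\label{eq:sizes}
L\ge R\ge400K\ln T,\qquad n\lambda\ge3,\qquad n+1\le1/\rho,\qquad 200K/\lambda\le1/\rho .
\end{equation}

\subsection{A Base Algorithm and Two Payment Schedules}

Let $\eta=(\ln T)/R$, so that $K\eta T=R$ and $K\eta^2T=\ln T$. A \emph{state} of the base algorithm $\A$ is a probability vector $x$ with all $x_i\ge1/(KT^2)$, together with baselines $b\in[0,1]^K$. Initially $x$ is uniform and $b=0$. In each round, $\A$ pulls arm $i$ with probability
\[
p_i=(1-2K\eta)x_i+2\eta .
\]
After pulling $I$ and receiving $w_I$, it computes
\[
y_i=\frac{(w_I-b_i)\1_{I=i}}{p_i},\qquad g_i=\frac{e^{\eta b_i}}{1-\eta y_i},\qquad \tilde x_i=\frac{x_ig_i}{\sum_j x_jg_j}.
\]
It then replaces each $x_i$ by $x_i'=(1-T^{-2})\tilde x_i+T^{-2}/K$, and replaces $b_I$ by $w_I$.

We need two properties of $\A$, both proved in Appendix \ref{app}. The first is low regret from any state. The second is that one arm can take over nearly all the pulls, from any state, while usually just matching its rivals.

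\begin{lemma}\label{lem:regret}
Run $\A$ from any state for at most $T$ rounds against any adversary. Then $\E[\Reg_k]\le16R$ for every $k$, $\E[\Reg]\le17R$, and $\Pr[\Reg>19R]\le T^{-2}/2$.
\end{lemma}

\begin{lemma}\label{lem:leader}
Run $\A$ from any state for at most $T$ rounds, and let $0\le q\le H\le1$. Suppose each arm $j\ne k$ always offers a constant $q_j\le q$. Suppose arm $k$ offers $H$ after a pull of another arm, $q$ after a pull of itself, and either one in the first round. Then the number $N$ of pulls of arms other than $k$ satisfies $(H-q)\,\E[N]\le7R$.
\end{lemma}

\begin{definition}[Schedule]
For $z\in\{0,\dots,n\}^K$, let $\bar q_i=\max(z_i-2,0)/n$. The \emph{leader} $k$ is the first arm maximizing $z_i$, and the other arms are \emph{followers}. For each follower $j$, set
\[
q_j=\bar q_k,\quad H=1\quad\text{in }M_1;\qquad\qquad q_j=\bar q_j,\quad H=\bar q_k\quad\text{in }M_2 .
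\]
Let $q=\max_{j\ne k}q_j$. \emph{Schedule $z$} tells follower $j$ to pay $q_j$ throughout the main phase. It tells the leader to pay $H$ if the preceding round of the main phase went to a follower, and $q$ otherwise. An arm \emph{violates} $z$ in a round if it is pulled and pays any other amount.
\end{definition}

The schedules are the only difference between $M_1$ and $M_2$. Call $z$ \emph{accurate} if $|z_i-n\mu_i|\le1$ for all $i$. In that case
\begin{equation}\label{eq:acc}
\mu_i-3/n\le\bar q_i\le\mu_i-1/n ,
\end{equation}
so $q\ge\mu-3/n$ in $M_1$ and $q\ge\mu'-3/n$ in $M_2$. Whenever we discuss $M_1$, we assume \eqref{eq:room}.

\begin{lemma}\label{lem:stable}
Let $z$ be accurate. For each arm $i$ there is a number $\Delta_i$ with the following property. Run $\A$ from any state for the last $T'\le nL$ rounds of the main phase, with all arms except $i$ following schedule $z$. Then the expected earnings of arm $i$ in these rounds are at most $\Delta_iT'+19L$ under any plan, and at least $\Delta_iT'-15L$ if it follows the schedule.
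\end{lemma}

\begin{proof}
Let $\Delta_i=H-q$ if $i$ is the leader in $M_2$, and $\Delta_i=0$ otherwise. By \eqref{eq:acc}, $\mu_i-q\le\Delta_i+3/n$.

For the upper bound, let $j$ be the leader if $i$ is a follower, and a follower with $q_j=q$ if $i$ is the leader. The offer of $j$ is always at least $q$, and at least the offer of every arm other than $i$. Hence $\sum_t(q-w_{i,t})\1_{I_t=i}\le\Reg_j$. By Lemma \ref{lem:regret}, arm $i$ earns at most $(\Delta_i+3/n)T'+16R\le\Delta_iT'+19L$ in expectation.

For the lower bound, let $N$ count the pulls of followers. In $M_1$ we have $H-q\ge1-\mu+1/n\ge R/L$, so $\E[N]\le7L$ by Lemma \ref{lem:leader}. Any arm has negative earnings in at most $N+1$ rounds, and so earns at least $-8L$ in expectation. In $M_2$ no arm ever has negative earnings, and the leader earns at least $H-q$ in all but $2N+1$ rounds. Its expected earnings are at least $(H-q)T'-14R-1\ge\Delta_iT'-15L$.
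\end{proof}

\subsection{The Mechanism}

Set
\[
\beta=\rho^{2c+5},\qquad \alpha=\rho^2\beta,\qquad Q=Kn,\qquad T_1=\lfloor T/4\rfloor ,
\]
so that $\eps_0=\alpha^{12}T$. Let $\mathcal Y$ be the set of multiples of $\alpha^6$ in $[0,1]$.

The \emph{auditor} of arm $i$ is the next arm $a(i)$ in cyclic order, so $a(i)\ne i$. A \emph{script against $i$} is a deterministic rule that chooses an arm in each round of the main phase, given the earlier pulls of that phase and the payments made in it by arm $i$. A \emph{dossier on $i$}, filed by $a(i)$, consists of
\begin{itemize}
\item a \emph{report} $r^i\in\mathcal Y^K$ of all $K$ means;
\item a \emph{forecast} $d_i(z)\in\{0,\dots,n\}$ for every schedule $z$;
\item a script $P_i(z,m)$ against $i$ for every schedule $z$ and stage $m\in[n]$.
\end{itemize}

The principal uses only \emph{recorded} payments. In the main phase she rounds payments down to multiples of $1/n$, so the number $J\ge2$ of possible dossiers is finite. In steps 2 and 6 below she rounds payments down to multiples of $\zeta=\alpha^{12}/J$. In step 2, the payment $\zeta j$ encodes dossier number $j \bmod J$, so any dossier can be filed for at most $\alpha^{12}$. She records all other payments as $0$.

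A \emph{gift} of size $G\ge0$ is a run of $\lfloor G\rfloor$ or $\lceil G\rceil$ pulls, with expectation $G$, whose payments are recorded as $0$. Gifts come last. The principal announces them by skipping one round, and she skips any rounds left after them. In the analysis we count a gift to arm $j$ at its expected value $\mu_jG$.

\begin{mechanism}\label{mech}\leavevmode
\begin{enumerate}
\item Draw $\theta$ uniformly from $\{0,\dots,Q-1\}$. Announce it in binary with $\lceil\log_2Q\rceil$ pulls of arms $1$ and $2$.

\item Pull each arm once, in order, and read its payment as a dossier. For each $i$, define the schedule $z^i$ by $z^i_j=\lfloor nr^i_j+\theta/Q\rfloor$.

\item Choose \emph{calibration} with probability $\rho/4$, a \emph{sting} with probability $\rho/4$, and \emph{ordinary play} otherwise. Pull arm $1$ if calibration was chosen and arm $2$ if not. Go to the corresponding step.

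\item \emph{Ordinary play.} Run $\A$ for the main phase. Then, for each arm $i$ and each $m\in[n]$ with $|m-d_i(z^i)|\le1$, give $i$ a gift of size $35L/\lambda$ unless it violated $z^i$ in stage $m$ or later.

\item \emph{Sting.} Secretly draw an arm $i$, a schedule $z$ and a stage $m$, uniformly and independently. Run the main phase with the script $P_i(z,m)$. After stage $\ell$, stop with probability $h_\ell=c/(n-\ell+c)$. On stopping after stage $\ell$, give every arm $j$ a \emph{refund}, which is a gift of size
\[
\frac1{h_\ell}\Bigl(L-N_{j,\ell}+\frac{W_{j,\ell}}{\max(r^j_j,\lambda)}\Bigr).
\]
Here $N_{j,\ell}$ and $W_{j,\ell}$ are the number of pulls and the total payment of $j$ in stage $\ell$.

If $\ell=n$, let $X\in\{0,1\}$ indicate that $i$ violated $z$ in stage $m$ or later, and give the following further gifts, called \emph{prizes}. The auditor $a(i)$ receives
\[
L\bigl(1+X+\1_{m\le d_i(z)}(X-m\alpha)\bigr).
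\]
If $z=z^i$, arm $i$ receives $L(1-X)$.

\item \emph{Calibration.} Draw an arm $k$ uniformly and pull it $T_1$ times. Let $Y$ be the largest element of $\mathcal Y$ for which $T_1Y^2/2$ is at most its total payment. Give $k$ a gift of size $T_1Y$. For every $i$, give $a(i)$ a gift of size $(T_1/K)\bigl(1-(r^i_k-Y)^2\bigr)$.
\end{enumerate}
\end{mechanism}

The mechanism always fits in $T$ rounds. By \eqref{eq:sizes}, steps 1--3, the skipped round and the rounding of gifts take at most $L$ rounds together. The main phase leaves $T-nL\ge120KL/\lambda$ rounds. Gifts in ordinary play total at most $105KL/\lambda$. In a sting that stops after stage $\ell$, refunds total at most $cL/h_\ell=(n-\ell+c)L$ and prizes at most $3L$. Calibration uses at most $3T/4$ rounds.

\begin{lemma}\label{lem:basic}
Mechanism \ref{mech} is $\delta$-low regret and $(\rho,\delta)$-low regret, and the arms have an exact Nash equilibrium. Moreover, replacing all payments in an $\eps$-Nash equilibrium by their recorded values gives an $\eps$-Nash equilibrium with no more revenue.
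\end{lemma}

\begin{proof}
In ordinary play, the regret is at most that of $\A$, plus $L$ for rounding, plus $T-nL\le(120K/\lambda+1)L$. The other two modes have total probability $\rho/2$, and $\rho T\le L$. Both regret bounds now follow from Lemma \ref{lem:regret}.

No arm sees another's payments. So replacing an arm's payments by their recorded values weakly raises its own utility, weakly lowers the revenue, and changes nothing else. This proves the last claim. There are finitely many feasible plans that pay only recorded values. By Nash's theorem the game restricted to them has a mixed equilibrium, and by the same observation this is an equilibrium of the full game.
\end{proof}

\subsection{Analysis of an Arbitrary Equilibrium}

Fix an $\eps_0$-Nash equilibrium in which all payments equal their recorded values.

Call $\theta$ \emph{good} if every $n\mu_j+\theta/Q$ is at distance at least $1/(2Q)$ from the integers. Each $j$ rules out at most one value, so $\theta$ is good with probability at least $1-1/n$. Until the proof of Theorem \ref{thm:main}, we condition on a good $\theta$. The schedule $z^*$ with $z_j^*=\lfloor n\mu_j+\theta/Q\rfloor$ is accurate. From now on, a \emph{violation} means a violation of $z^*$.

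An arm can confine a deviation to this value of $\theta$, so no deviation gains more than $Q\eps_0$ conditionally. Changing a dossier and rounding calibration payments up to multiples of $\zeta$ cost at most $2\alpha^{12}T$ together. We omit these two costs below, and use that no deviation then gains more than
\[
\eps_1:=(Q+2)\alpha^{12}T .
\]
In $M_2$, the new payments made in our deviations never exceed the arm's mean. The deviations are therefore also feasible in the restricted model with point masses.

We first show that the reports are nearly correct.

\begin{lemma}\label{lem:reports}
For all $i$ and $k$, $\E|r^i_k-\mu_k|\le\alpha^5$. Consequently $\Pr[z^i\ne z^*]\le\alpha^4$.
\end{lemma}

\begin{proof}
Outside calibration, the report $r^i$ affects only gifts to arm $i$. It thus affects the earnings of its author $a(i)$ only in calibration.

Fix $k$. Let $Y$ be the value produced if $k$ is calibrated, which is a function of the plan of $k$. Let $\bar Y$ be $\mu_k$ rounded down to $\mathcal Y$. Let $r$ be coordinate $k$ of the report filed by arm $k$ itself. When calibrated, arm $k$ pays at least $T_1Y^2/2$, so its earnings in step 6 are at most
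\[
\mu_kT_1\Bigl(1+\frac1K\Bigr)+\frac{T_1\mu_k^2}{2}-\frac{T_1}{2}(Y-\mu_k)^2-\frac{\mu_kT_1}{K}(r-Y)^2 .
\]
It can attain this expression with $r=Y=\bar Y$ by reporting $\bar Y$ and paying $\bar Y^2/2$ per round. Rounding that payment up does not change $Y$, since $\zeta\le\alpha^{12}/2$. Arm $k$ is calibrated with probability $\rho/(4K)$, and $\frac{\rho}{4K}\cdot\frac{\lambda T_1}{K}\ge\rho^3T$. Hence
\[
\E(Y-\mu_k)^2+\E(r-Y)^2\le\frac{\eps_1+\alpha^{12}T}{\rho^3T}\le\frac{\alpha^{12}}{\rho^5}\le\alpha^{11}.
\]

Now let $r$ be coordinate $k$ of the report filed by any other arm. That arm can replace $r$ by $\bar Y$ without affecting $Y$. Therefore $\E(r-Y)^2\le\E(\bar Y-Y)^2+\alpha^{11}\le5\alpha^{11}$. In both cases $\E|r-\mu_k|\le(\sqrt5+1)\alpha^{11/2}\le\alpha^5$.

Since $\theta$ is good, $z^i_k\ne z^*_k$ requires $n|r^i_k-\mu_k|\ge1/(2Q)$. Markov's inequality and a union bound give $\Pr[z^i\ne z^*]\le2Q^2\alpha^5\le\alpha^4$.
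\end{proof}

Next we show that the refunds leave the prizes as essentially the only incentives in a sting. In particular, an auditor gains almost nothing from a script that simply pulls the auditor.

\begin{lemma}\label{lem:refund}
Condition on a sting with any given $(i,z,m)$. A deviation by any arm $j$ changes the expected sum of its main-phase earnings and the value of its refund by at most $\alpha^4T$.
\end{lemma}

\begin{proof}
Condition on all plans. This determines $N_{j,\ell}$ and $W_{j,\ell}$ for every stage $\ell$, should that stage be reached. Let $\sigma_\ell=\prod_{\ell'<\ell}(1-h_{\ell'})$ be the probability of reaching it, and let $\hat r=\max(r^j_j,\lambda)$. The sting stops after stage $\ell$ with probability $\sigma_\ell h_\ell$. The expected sum is therefore
\[
\sum_\ell\sigma_\ell\Bigl(\mu_jN_{j,\ell}-W_{j,\ell}+\mu_j\bigl(L-N_{j,\ell}+W_{j,\ell}/\hat r\bigr)\Bigr)
=\mu_jL\sum_\ell\sigma_\ell+\Bigl(\frac{\mu_j}{\hat r}-1\Bigr)\sum_\ell\sigma_\ell W_{j,\ell}.
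\]
The first term is a constant. The second has absolute value at most $T|r^j_j-\mu_j|/\lambda$. Arm $j$ cannot influence $r^j$, so by Lemma \ref{lem:reports} a deviation changes the expectation by at most $2\alpha^5T/\lambda\le\alpha^4T$.
\end{proof}

A sting reaches its last stage with probability $\sigma_n=\binom{n+c-1}{c}^{-1}\ge n^{-c}$. So the probability that a given sting is chosen and completed is
\[
\kappa=\frac{\rho\,\sigma_n}{4Kn(n+1)^K}\ge\rho^{2c+3}.
\]
Since $\mu_j\ge\rho$ and $L\ge\rho T$, every arm $j$ satisfies
\begin{equation}\label{eq:stake}
\beta T\le\kappa\mu_jL\le T .
\end{equation}

\begin{definition}[Exposure and frontier]
The \emph{exposure} $s_i(m)$ is the maximum, over scripts against $i$, of the probability that the random plan of $i$ commits a violation in stage $m$ or later. We set $s_i(n+1)=0$. The \emph{frontier} $d_i^*$ is the largest $m\in[n]$ with $s_i(m)\ge m\alpha$, or $0$ if there is none.
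\end{definition}

The public history before the main phase is the same in a sting as in ordinary play, so exposure constrains both. More generally, let an \emph{environment} for arms $i$ and $j$ be any rule that chooses the main-phase pulls one at a time and learns what the plans of $i$ and $j$ prescribe when they are pulled. It may use randomness independent of these two plans, such as the plans of the other arms.

\begin{lemma}\label{lem:product}
Let $i\ne j$. In any environment, the plan of $i$ prescribes a violation in stage $m$ or later with probability at most $s_i(m)$. The probability that this happens and the plan of $j$ also prescribes a violation in stage $m'$ or later is at most $s_i(m)s_j(m')$.
\end{lemma}

\begin{proof}
We may assume that the environment is deterministic. A partial transcript $\tau$ that it can produce occurs exactly when each of the two plans is consistent with $\tau$. So given $\tau$ the plans remain independent, and each has its original law conditioned on its own consistency with $\tau$.

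Under this law, let $V_i(\tau)$ be the largest probability, over scripts continuing from $\tau$, that the final transcript contains a violation by $i$ in stage $m$ or later. Define $V_j(\tau)$ likewise with $m'$. Initially these values are $s_i(m)$ and $s_j(m')$, and at the end they are the indicators of the two events. Whichever arm is pulled next, neither value increases in expectation, because each is a maximum over continuations. At most one of the two arms responds in that round, so at most one of the two new values is random. Thus $V_i$ and $V_iV_j$ are supermartingales.
\end{proof}

The auditors find nearly optimal scripts and forecast the frontiers.

\begin{lemma}\label{lem:audit}
Fix $i$. Let $f_m$ be the probability, given the dossier on $i$, that the script $P_i(z^*,m)$ produces a violation by $i$ in stage $m$ or later. Then
\[
\E[f_m]\ge s_i(m)-\alpha^3\quad\text{for all }m,\qquad\text{and}\qquad\Pr\bigl[|d_i(z^*)-d_i^*|\ge2\bigr]\le\alpha^2 .
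\]
\end{lemma}

\begin{proof}
Write $d=d_i(z^*)$, $d^*=d_i^*$ and $e_m=s_i(m)-m\alpha$. The dossier is independent of the plan of $i$, so $f_m\le s_i(m)$. Exposure is nonincreasing in $m$. Hence $e_{m+1}\le e_m-\alpha$, and $e_m\ge0$ exactly when $m\le d^*$.

Let the auditor replace every $P_i(z^*,m)$ by a script attaining $s_i(m)$, and replace $d$ by $d^*$. This affects its earnings only in stings. The expected value of its prizes rises by $\kappa\mu_{a(i)}L\cdot\E[Z]$, where
\[
Z=\sum_{m=1}^n\Bigl((1+\1_{m\le d})(s_i(m)-f_m)+(\1_{m\le d^*}-\1_{m\le d})\,e_m\Bigr).
\]
Both parts of every summand are nonnegative. By Lemma \ref{lem:refund} and \eqref{eq:stake},
\[
\E[Z]\le\frac{\eps_1+\alpha^4T}{\beta T}\le\alpha^3 .
\]
This gives the first claim. If $d\le d^*-2$, then $Z\ge e_{d^*-1}\ge\alpha$. If $d\ge d^*+2$, then $Z\ge-e_{d^*+2}\ge\alpha$. Markov's inequality gives the second claim.
\end{proof}

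We can now show that no arm is willing to be the last to collude.

\begin{lemma}\label{lem:unravel}
Every frontier is $0$. That is, $s_i(1)<\alpha$ for every arm $i$.
\end{lemma}

\begin{proof}
Suppose not. Choose $i$ with the largest frontier $m=d_i^*\ge1$, and write $s=s_i(m)$. Then
\begin{equation}\label{eq:frontier}
s\ge\alpha,\qquad\text{and}\qquad s_j(m+1)\le n\alpha\quad\text{for every }j .
\end{equation}
Consider the following deviation. Arm $i$ follows its plan until the first round, in stage $m$ or later, in which it is pulled and its plan prescribes a violation. Call this round the \emph{switch}. From the switch through the end of the main phase, it follows schedule $z^*$. Its dossier and its behavior outside the main phase are unchanged.

Couple the original and deviating runs by using the same plans and the same coins for the principal. They agree before the switch. The deviating arm commits the same violations as before in stages $1,\dots,m-1$, and none afterwards. Calibration is unaffected. We bound the gain in the other two modes.

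\medskip\noindent\emph{Stings.} The prizes that $i$ receives as an auditor do not change, since a script against another arm ignores the payments of $i$. When $z^i=z^*$, the prize that $i$ receives as a suspect never falls, and in the completed sting $(i,z^*,m)$ it rises by $LX$, where $X$ refers to the original run. By Lemmas \ref{lem:reports}, \ref{lem:refund} and \ref{lem:audit} and by \eqref{eq:stake}, the contribution of stings to the expected gain is at least
\begin{equation}\label{eq:stinggain}
\kappa\mu_iL\,\E\bigl[f_m\1_{z^i=z^*}\bigr]-T\Pr[z^i\ne z^*]-\alpha^4T\;\ge\;\beta sT-\alpha^2T .
\end{equation}

\medskip\noindent\emph{Ordinary play.} Condition on this mode. For each of the two true runs, define a \emph{tamed} run with the same plans and coins, in which every arm $j\ne i$ is forced to follow $z^*$ from stage $m+1$ on. In each of the four runs, define the following.
\begin{itemize}
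\item $A$ is the event that the plan of $i$ prescribes a violation in stage $m$ or later. We call the first such round the switch in all four runs.
\item $B$ is the event that the plan of some $j\ne i$ prescribes a violation in stage $m+1$ or later.
\item $F$ is the earnings of $i$ from the switch onward, including gifts, with $F=0$ outside $A$.
\end{itemize}
The gain from the deviation is the difference in $\E[F]$ between the two true runs.

Each of the four runs is an environment for $i$ and any $j\ne i$. Indeed, an environment can simulate $\A$ and substitute a scheduled payment for a prescribed one. Lemma \ref{lem:product} and \eqref{eq:frontier} thus give $\Pr[A\cap B]\le Kn\alpha s$ in each run. A true run and its tamed version coincide unless $B$ occurs in both. Since $|F|\le T\1_A$, their values of $\E[F]$ differ by at most $2Kn\alpha sT$. Passing to the two tamed runs therefore changes the gain by at most $4Kn\alpha sT$.

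The tamed runs agree until the switch. Condition on all plans and on a history ending with the pull at a switch, in round $t_0$ of the main phase. There are at most $L$ rounds from $t_0$ through $\max(t_0,mL)$. Earnings per round lie in $[\mu_i-1,\mu_i]$, so the deviation loses at most $L$ in these rounds. Afterwards, all other arms follow the schedule. The two runs may be in different states of $\A$, but Lemma \ref{lem:stable} applies to each with the same $\Delta_i$ and $T'$. So the deviation loses at most another $34L$ in expectation, and at most $35L$ in the whole main phase.

Let $\mathcal G$ be the event that $z^i=z^*$ and $|d_i(z^*)-m|\le1$. It is determined by the plans, and it fails with probability at most $2\alpha^2$ by Lemmas \ref{lem:reports} and \ref{lem:audit}. On $A\cap\mathcal G$, the deviating arm collects the gift for stage $m$, which the original arm forfeits, and it loses no other gift. That gift is worth at least $35L$, which covers the loss. When $\mathcal G$ fails, the conditional expected loss is at most $2T$. Altogether, the gain in ordinary play is at least
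\begin{equation}\label{eq:realgain}
-4Kn\alpha sT-4\alpha^2T .
\end{equation}
This bound is negative, so it remains valid after the gain is weighted by the probability of the mode.

\medskip
By \eqref{eq:sizes}, $4Kn\alpha\le\beta/2$. Adding \eqref{eq:stinggain} and \eqref{eq:realgain}, the deviation gains at least
\[
\Bigl(\frac{\beta s}{2}-5\alpha^2\Bigr)T\ge\Bigl(\frac1{2\rho^2}-5\Bigr)\alpha^2T>\eps_1 ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:basic} gives the regret bounds and the existence of an equilibrium. Let $\mu^*=\mu$ for $M_1$ and $\mu^*=\mu'$ for $M_2$.

Condition on a good $\theta$ and on ordinary play. By Lemmas \ref{lem:product} and \ref{lem:unravel}, with probability at least $1-K\alpha$ the main phase coincides with a run in which all arms follow $z^*$. In such a run the leader always offers at least $q\ge\mu^*-3/n$. By Lemma \ref{lem:regret}, its expected revenue is at least $\mu^*nL-19L$.

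A violation, a bad $\theta$, or another mode costs at most $nL$ relative to that run. Hence
\[
\E[\Rev]\ge\mu^*nL-19L-nL\Bigl(K\alpha+\frac1n+\frac\rho2\Bigr)\ge\mu^*nL-21L .
\]
Since $nL\ge T-(120K/\lambda+1)L$, this is at least $\mu^*T-\delta$.
\end{proof}

\subsection{An Efficient Mechanism for Exact Equilibria}

For exact equilibria, random pulls can do the work of the scripts.

\begin{theorem}\label{thm:eff}
For fixed $K$ and $\lambda$, the conclusions of Theorem \ref{thm:main} for exact Nash equilibria hold for mechanisms that read $\mathrm{poly}(T)$ bits of each payment and perform $\mathrm{poly}(T)$ arithmetic operations.
\end{theorem}

\begin{proof}
Remove the scripts from the dossiers, and let a sting pull an independent uniformly random arm in each round. Let $\alpha$ be the largest power of $1/2$ that is at most $\rho^2\beta K^{-2T}$. A dossier now has polynomially many bits. Pad $J$ to a power of two, so that $\zeta$ is a power of $1/2$. Recording a payment then means reading polynomially many binary digits, or one digit in base $n$.

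Redefine $s_i(m)$ as the probability of a violation in stage $m$ or later under random pulls. It is still nonincreasing in $m$. The proofs of Lemmas \ref{lem:basic}, \ref{lem:reports}, \ref{lem:refund} and \ref{lem:audit} use only $\alpha\le\rho^2\beta$ and that the profile is an $\alpha^{12}T$-Nash equilibrium. They remain valid, with $f_m=s_i(m)$ and with the random pulls included in the conditioning in Lemma \ref{lem:refund}.

For any fixed plan and script, random pulls reproduce the script's sequence with probability at least $K^{-T}$. So the old exposure is at most $K^T$ times the new one, and the two bounds of Lemma \ref{lem:product} hold with extra factors $K^T$ and $K^{2T}$. The first term of \eqref{eq:realgain} becomes $-4Kn\alpha K^{2T}sT$, which is still at least $-\beta sT/2$. Thus Lemma \ref{lem:unravel} holds. In the final revenue bound, $K\alpha$ becomes $K^{T+1}\alpha$, which is still at most $\rho/2$.
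\end{proof}

\appendix

\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:regret}]
Fix $k$ and a round, and condition on the past and on the rewards $w_1,\dots,w_K$ of that round. For every $i$ we have $p_i\ge\max(2\eta,x_i/2)$, and
\[
|\eta y_i|\le\tfrac12,\qquad \E[y_i]=w_i-b_i,\qquad \E|y_i|\le1,\qquad \E[y_i^2]\le1/p_i .
\]
Write $e^{\eta(w_k-w_I)}g_i/g_k=e^\xi\chi$, where
\[
\xi=\eta(w_k-w_I+b_i-b_k),\qquad \chi=\frac{1-\eta y_k}{1-\eta y_i}.
\]
Since $|\xi|\le2\eta$, we have $e^\xi\le1+\xi+4\eta^2$ and $|e^\xi-1|\le3\eta$. At most one coordinate of $y$ is nonzero, so
\[
\chi-1\le\eta(y_i-y_k)+2\eta^2y_i^2,\qquad |\chi-1|\le2\eta|y_i|+\eta|y_k| .
\]
Both inequalities also hold when $i=k$. Expanding $e^\xi\chi=e^\xi+(\chi-1)+(e^\xi-1)(\chi-1)$ gives
\[
\E[e^\xi\chi]\le1+\eta\bigl(w_i-\E[w_I]\bigr)+13\eta^2+2\eta^2/p_i .
\]
Multiply by $x_i$ and sum over $i$. We have $\sum_ix_ig_i/g_k=x_k/\tilde x_k$, $\sum_i(x_i-p_i)w_i\le2K\eta$ and $\sum_ix_i/p_i\le2K$. Hence
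\[
\E\Bigl[e^{\eta(w_k-w_I)}\frac{x_k}{\tilde x_k}\Bigr]\le1+(6K+13)\eta^2\le e^{13K\eta^2}.
\]
Now use $x_k'\ge(1-T^{-2})\tilde x_k$ and iterate over the rounds. The initial $x_k$ is at least $1/(KT^2)$ and the final one is at most $1$, so
\[
\E\bigl[e^{\eta\Reg_k}\bigr]\le KT^2(1-T^{-2})^{-T}e^{13K\eta^2T}\le2KT^{15}\le T^{16}.
\]
Summing over $k$ gives $\E[e^{\eta\Reg}]\le T^{17}/2$. Since $e^{\eta R}=T$, Jensen's inequality gives the two bounds in expectation and Markov's inequality gives the tail bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:leader}]
Assume $H>q$. For $j\ne k$, let $\omega_j=4$ until arm $j$ is first pulled in this run, and $\omega_j=1$ afterwards. Define
\[
\Psi=\sum_{j\ne k}\omega_j\frac{x_j}{x_k}.
\]
Initially $\Psi\le4KT^2$. Consider one round. Let $\omega_j'$ be the new value of $\omega_j$, and let $\tilde\Psi=\sum_{j\ne k}\omega_j'\tilde x_j/\tilde x_k$. In passing from $\Psi$ to $\tilde\Psi$, term $j$ is multiplied by
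\[
e^{\eta(b_j-b_k)}\,(1-\eta y_k)\cdot\frac{\omega_j'/\omega_j}{1-\eta y_j}.
\]

If $j$ has been pulled before, then $b_j=q_j$ and the last fraction is $1$. The expected multiplier is
\[
e^{\eta(q_j-b_k)}\bigl(1-\eta(w_k-b_k)\bigr)\le e^{\eta(q-w_k)}.
\]
Otherwise, the last fraction is at most $1/2$ if $j$ is pulled now, and equals $1$ if it is not. Since $p_j\ge2\eta$, the expected multiplier is at most
\[
e^{\eta(b_j-b_k)}\bigl(1-\eta(w_k-b_k)-p_j/2\bigr)\le e^{\eta(b_j-1-w_k)}\le e^{\eta(q-w_k)}.
\]
Thus $\E[\tilde\Psi]\le e^{\eta(q-w_k)}\Psi$, given the past. For the mixing step, note that $x_j'/x_k'\le\tilde x_j/\tilde x_k+2/(KT^2\tilde x_k)$ and $1/\tilde x_k\le1+\tilde\Psi$. So the next value of $\Psi$ is at most $(1+8T^{-2})\tilde\Psi+8T^{-2}$.

Let $\Psi_t$ be the value of $\Psi$ at the start of round $t$. Let $\nu_t$ be the number of earlier rounds in which arm $k$ offered $H$, and set
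\[
\Lambda_t=\min\bigl\{1,\;T^{-4}e^{\eta(H-q)\nu_t}\bigr\}.
\]
Then $\Lambda_{t+1}$ is determined before the pull in round $t$, and $\Lambda_{t+1}\le e^{\eta(w_{k,t}-q)}\Lambda_t$. It follows that
\[
\E[\Lambda_{t+1}\Psi_{t+1}]\le(1+8T^{-2})\,\E[\Lambda_t\Psi_t]+8T^{-2},
\]
and so $\E[\Lambda_t\Psi_t]\le e^{8/T}(4K/T^2+8/T)\le20/T$ for all $t$.

Given the past, round $t$ goes to an arm other than $k$ with probability at most $\Psi_t+2K\eta$. The expected number of such pulls in rounds with $\Lambda_t=1$ is therefore at most $20+2R$. The rounds with $\Lambda_t<1$ form an initial segment, throughout which $\nu_t<4R/(H-q)$. Each pull of an arm other than $k$ is followed by an offer of $H$, so this segment contains at most $4R/(H-q)+2$ such pulls. Hence $(H-q)\,\E[N]\le4R+22+2R\le7R$.
\end{proof}

\end{document}
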